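\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\ml{\mathcal{L}}
\newcommand\mm{\mathcal{M}}
\newcommand\mv{\mathcal{V}}
\newcommand\mw{\mathcal{W}}
\newcommand\ma{\mathcal{A}}
\newcommand\me{\mathcal{E}}
\newcommand\mf{\mathcal{F}}
\newcommand\mq{\mathcal{Q}}
\newcommand\mx{\mathcal{X}}
\newcommand\sll{\mathfrak{sl}}
\newcommand\SL{\operatorname{SL}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\res{\operatorname{res}}
\newcommand\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the flatness of strange duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
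\maketitle

\section{Introduction}
Fix a complex curve $X$ of genus $g\geq 1$, smooth, connected and projective. Write $U_X^*(k)$ for the moduli space of semistable bundles of rank $k$ and Euler characteristic zero, and put $\bar J=U_X^*(1)$. The inverse of the determinant of cohomology is a line bundle $\mm$ on $U_X^*(k)$. Its canonical section $\Theta_k$ vanishes at the bundles that have a non-zero section. Write $SU_X(r)$ for the moduli space of semistable $\SL_r$-bundles. Pulling $\mm$ back by $E\mapsto E\otimes L$, for any $L\in\bar J$, gives the determinant line bundle $\ml$ on $SU_X(r)$.

Under the tensor product map $SU_X(r)\times U_X^*(k)\to U_X^*(rk)$, the section $\Theta_{rk}$ pulls back to a section of $\ml^k\boxtimes\mm^r$. Contraction with it is the strange duality map
\[
SD:H^0(SU_X(r),\ml^k)^*\longrightarrow H^0(U_X^*(k),\mm^r).
\]
Now let $X$ move in a family $\mx\to S$. We obtain vector bundles on $S$,
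\[
\mv_{m,\ell},\qquad \mw_{m,\ell},\qquad \ma_d,
\]
with fibers $H^0(SU_X(m),\ml^\ell)$, $H^0(U_X^*(m),\mm^\ell)$ and $H^0(\bar J,\mm^d)$ respectively. Each has a projective connection.
\begin{itemize}
\item On $\mv_{m,\ell}$ it is the WZW connection, and on $\ma_d$ it is the connection given by the Heisenberg group.
\item The map $SU_X(m)\times\bar J\to U_X^*(m)$ is a Galois cover whose group $J[m]$ is the $m$-torsion of the Jacobian. Hence
\begin{equation}\label{invariants}
\mw_{m,\ell}=(\mv_{m,\ell}\otimes\ma_{m\ell})^{J[m]},
\end{equation}
and $\mw_{m,\ell}$ inherits the product connection (Proposition~\ref{descent}).
\end{itemize}
The aim of this paper is to give a short proof of the following theorem of Belkale \cite[Theorem 1.1]{B2}.

\begin{theorem}\label{main}
For all $r,k\geq 1$, the map $SD:\mv_{r,k}^*\to\mw_{k,r}$ is projectively flat.
\end{theorem}

That $SD$ is an isomorphism was shown by Belkale \cite{B1} for general curves and by Marian and Oprea \cite{MO} for all curves. We do not use this. The proof below is the same in every genus. In particular it covers the cases $g=1$ and $(g,r,k)=(2,2,1)$, which are left open in \cite[Section 1.3]{B2}.

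\subsection{The main statements}
We will prove three propositions.

\begin{proposition}\label{descent}
The product connection on $\mv_{m,\ell}\otimes\ma_{m\ell}$ preserves the subbundle $\mw_{m,\ell}$.
\end{proposition}

\begin{proposition}\label{rankone}
The space $H^0(U_X^*(n),\mm)$ is spanned by $\Theta_n$.
\end{proposition}

\begin{proposition}\label{restriction}
The map $\res:\mv_{rk,1}\to\mv_{r,k}\otimes\mv_{k,r}$, given by pull-back under $SU_X(r)\times SU_X(k)\to SU_X(rk)$, is projectively flat.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n=rk$. By Propositions~\ref{descent} and~\ref{rankone}, $\Theta_n$ generates a line subbundle of $\mv_{n,1}\otimes\ma_n$ that is preserved by the connection. So $\Theta_n$ is a projectively flat section. By Proposition~\ref{restriction}, so is
\[
(\res\otimes 1)\,\Theta_n\ \in\ \mv_{r,k}\otimes\mv_{k,r}\otimes\ma_n .
\]
This is the pull-back of $\Theta_n$ under $(E,F,L)\mapsto E\otimes F\otimes L$. It therefore lies in $\mv_{r,k}\otimes\mw_{k,r}$ and is the tensor that defines $SD$. Now apply Lemma~\ref{formal}(2).
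\end{proof}

\subsection{The proofs, and earlier work}
The reduction just given is Belkale's. He credits Popa for the use of the Heisenberg group, and Nakanishi and Tsuchiya \cite{NT} for the genus zero form of Proposition~\ref{restriction}. (For a later extension to twisted conformal blocks see \cite{BBMP}.) In \cite{B2} each of the three propositions rests on a separate theory. Our contribution is to replace each theory by a direct argument, so that little is needed beyond the facts that enter the definitions of the connections.

Proposition~\ref{descent} is obtained in \cite{B2} by passing to Hitchin's connection \cite{H} through Laszlo's comparison theorem \cite{L}, and then applying Welters's deformation theory \cite{W}. This is the source of the restrictions on the genus. We use none of these. Tensoring with a torsion line bundle is a gauge transformation $\gamma$ on a punctured curve, defined up to roots of unity. Conjugation by $\gamma$ changes the WZW operator by the logarithmic derivative of $\gamma$. That derivative is single valued, so conformal blocks annihilate it. The relation between torsion line bundles and such gauge transformations appears in \cite{BLS}, and the way loops conjugate Virasoro operators is classical \cite{PS}. Fuchs and Schweigert \cite{FS} study outer automorphisms of affine algebras in a similar spirit.

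Proposition~\ref{rankone} is a theorem of Beauville, Narasimhan and Ramanan \cite{BNR}, proved with spectral curves and quoted in \cite{B2}. We deduce it from the case $n=1$ and the fact that a multilinear form is determined by its values on basis vectors. The principle that level one sections are detected by a maximal torus is known; see Zhu \cite{Z} for the affine Grassmannian.

Proposition~\ref{restriction} comes down, as in \cite{NT,B2}, to an equality of Sugawara operators. In \cite{B2} this equality is derived from the coset construction \cite{GKO} and the triviality of unitary Virasoro modules of central charge zero. We derive it from an identity between three permutation operators and the defining relation of the level one module. The consequence of that relation which we need goes back to Lepowsky and Primc \cite{LP}. Singular vectors have been used to check other conformal embeddings, for example in \cite{P}.

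\subsection{Notation and conventions}\label{conventions}
The terms concerning projective connections are defined in the Appendix. As in \cite{B2}, the connection on $\mv_{m,\ell}$ is by definition the WZW connection. Laszlo's theorem is needed only if one wants to restate the result in terms of Hitchin's.

All statements are local on $S$ for the \'etale topology, and every family comes locally from one with a smooth base. We take $S=\Spec R$ smooth and connected, and pass to \'etale neighborhoods without comment. In particular $\ml$ and $\mm$ exist in families and the torsion subgroups we use are constant.

We also regard sections of powers of $\ml$ and $\mm$ as sections on the smooth moduli stacks of \emph{all} bundles. This does not change the spaces of sections, since the unstable locus has codimension at least two (compare \cite[\S 8]{BL}). Indeed, among bundles $E$ of rank $n$ with $\chi(E)=0$, those with a subbundle $E'$ of rank $a$ and $\chi(E')=d>0$ have codimension at least
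\[
-\chi(E'^*\otimes E/E')=nd+a(n-a)(g-1)\geq 2,
\]
and the same count applies when the determinant is fixed.

\section{Conformal blocks and the WZW connection}\label{recall}
This section recalls the definition of the connection on $\mv_{m,\ell}$ and the standard facts behind it. Put $K=\CC((z))$.

\subsection{The vacuum module}\label{vacuum}
Let $V=V_{m,\ell}$ be the irreducible $\widehat{\sll}_m$-module of level $\ell$ generated by a vector $v_0$ killed by $\sll_m(\CC[[z]])$. We write $\rho(\xi)$ for the action of $\xi\in\sll_m(K)$, and $x(a)=\rho(xz^a)$ for $x\in\sll_m$. Thus
\[
[x(a),y(b)]=[x,y](a+b)+\ell a\,\delta_{a+b,0}\tr(xy).
\]
By \cite[Corollary 10.4]{K}, $V$ is the only non-zero integrable module of level $\ell$ generated by such a vector, and
\begin{equation}\label{relation}
e(-1)^{\ell+1}v_0=0\qquad\text{for the highest root vector }e=E_{1m}.
\end{equation}

The loop group acts projectively on $V$ \cite[Appendix, Lemma A.3]{BL}. Precisely, for $\gamma\in\SL_m(R((z)))$ there is, locally on $\Spec R$, an $R$-linear automorphism $\hat\gamma$ of $V\otimes R$, unique up to a unit, such that
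\begin{equation}\label{conj}
\hat\gamma\,\rho(\xi)\,\hat\gamma^{-1}\equiv\rho(\gamma\xi\gamma^{-1})\qquad\text{for }\xi\in\sll_m(R((z))).
\end{equation}
Here and below, $\equiv$ means equality up to adding a scalar in $R$. If $\gamma=\exp(fx)$ with $f\in K$ and $x\in\sll_m$ nilpotent, then $\rho(fx)$ is locally nilpotent and one may take $\hat\gamma=\exp\rho(fx)$.

\subsection{Sugawara operators}
For $C=\sum_i x_i\otimes y_i\in\sll_m\otimes\sll_m$ and $j\in\mathbb{Z}$, put
\[
L_j(C)=\frac12\sum_i\sum_{a+b=j}:\!x_i(a)\,y_i(b)\!:\,,
\]
where the colons exchange the two factors if $a>b$. Let $C_m$ be the Casimir tensor of the trace form on $\sll_m$, and put $L_j=L_j(C_m)/(m+\ell)$. Then
\begin{equation}\label{sugawara}
[L_j,x(a)]=-a\,x(a+j)
\end{equation}
on every module of level $\ell$ in which each vector is killed by all $x(a)$ with $a$ large \cite[\S 12.8]{K}. For $t=\sum t_jz^{j+1}\partial_z$ put $T(t)=-\sum t_jL_j$.

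\subsection{Conformal blocks}\label{blocks}
Choose a section $p$ of $\mx\to S$ and a formal coordinate $z$ along it. Let $A\subset R((z))$ be the coordinate ring of the affine scheme $\mx-p$. Locally on $S$, every $\SL_m$-bundle on $\mx$ is trivial on $\mx-p$ \cite[Theorem 3]{DS}. A \emph{conformal block} is an $R$-linear map $\phi:V\otimes R\to R$ such that
\begin{equation}\label{ward}
\phi\circ\rho(\xi)=0\qquad\text{for all }\xi\in\sll_m(A).
\end{equation}

The sheaf of conformal blocks is isomorphic to $\mv_{m,\ell}$ (\cite[\S\S 7--8]{BL}; see \cite{L} for families). On a fiber $X$ the isomorphism is as follows. A point $h$ of the affine Grassmannian $\mq_m=\SL_m(K)/\SL_m(\CC[[z]])$ defines a bundle $E_h$, obtained by gluing the trivial bundle on $X-p$ to the lattice $h\,\CC[[z]]^m$. The pull-back of $\ml^\ell$ under $h\mapsto E_h$ is isomorphic to the pull-back of $\OO(1)$ under the orbit map
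\begin{equation}\label{orbit}
\mq_m\to\PP(V),\qquad h\mapsto[\hat hv_0].
\end{equation}
A section of $\ml^\ell$ corresponds to the linear form $\phi$ that has the same pull-back to $\mq_m$. Since $\mq_m$ is an increasing union of integral projective varieties, an isomorphism between two line bundles on it is unique up to a scalar.

\subsection{The connection}
Lift a vector field $\tau$ on $S$ to a vector field $\tilde\tau$ on $\mx-p$. On $R((z))$ it acts as $\tau+t$, where $\tau$ differentiates the coefficients and $t\in R((z))\partial_z$. By \eqref{sugawara}, the operator $D=\tau+T(t)$ on $V\otimes R$ satisfies
\begin{equation}\label{Dcomm}
[D,\rho(\xi)]=\rho(\tilde\tau\xi)\qquad\text{for }\xi\in\sll_m(R((z))).
\end{equation}
The WZW connection \cite{TUY} on conformal blocks is
\begin{equation}\label{wzw}
\nabla_\tau\phi=\tau\circ\phi-\phi\circ D .
\end{equation}
Its projective class does not depend on the choices made. We fix $p$, $z$ and the lifts of a basis of vector fields, and use them for all $m$ and $\ell$.

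\section{Heisenberg groups}

\subsection{The action on abelian theta functions}\label{abelian}
The Heisenberg group of $(\bar J,\mm^d)$ consists of the lifts to $\mm^d$ of the translations by $J[d]$. Locally on $S$ it is a constant group, and $\ma_d$ is the trivial bundle whose fiber is its irreducible representation of weight one \cite{M}. By definition, the connection on $\ma_d$ is the trivial connection in such a trivialization. Any lift of a translation by $J[d]$ acts by a unit times a constant matrix, and so is projectively flat.

\subsection{The action on conformal blocks}
\begin{lemma}\label{gauge}
Let $\alpha\in J[m]$. Any lift to $\ml^\ell$ of the map $E\mapsto E\otimes\alpha$ acts on $\mv_{m,\ell}$ by a projectively flat automorphism.
\end{lemma}

\begin{proof}
Regard $\alpha$ as a line bundle on $\mx$ with an isomorphism $\alpha^m\cong\OO$. Choose a trivialization $\gamma:\alpha^{\oplus m}\to\OO^{\oplus m}$ of the $\SL_m$-bundle $\alpha^{\oplus m}$ over $\mx-p$. Locally for the \'etale topology, $\alpha$ has a frame whose $m$-th power is $1$, unique up to a root of unity. In these frames $\gamma$ is an $\SL_m$-valued function, well defined up to a root of unity. This ambiguity disappears in the logarithmic derivative:
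\begin{equation}\label{beta}
\beta=(\tilde\tau\gamma)\gamma^{-1}\in\sll_m(A).
\end{equation}

Fix one such frame on the formal neighborhood of $p$, so that $\gamma$ expands to an element of $\SL_m(R((z)))$. The bundle $E_h\otimes\alpha$ is $\alpha^{\oplus m}$ glued to the lattice $h\,\CC[[z]]^m$, and $\gamma$ identifies it with $E_{\gamma h}$. So tensoring with $\alpha$ is covered by the map $h\mapsto\gamma h$ of $\mq_m$, which \eqref{orbit} intertwines with $\hat\gamma$. By Section~\ref{blocks}, our automorphism is $\phi\mapsto\phi\circ\hat\gamma$, up to a unit.

By \eqref{conj} and \eqref{Dcomm}, for all $\xi\in\sll_m(R((z)))$,
\begin{align*}
[\hat\gamma D\hat\gamma^{-1},\rho(\xi)]
&\equiv\rho\bigl(\gamma\,\tilde\tau(\gamma^{-1}\xi\gamma)\,\gamma^{-1}\bigr)\\
&=\rho\bigl(\tilde\tau\xi-[\beta,\xi]\bigr)\equiv[D-\rho(\beta),\rho(\xi)].
\end{align*}
Put $c=\hat\gamma D\hat\gamma^{-1}-D+\rho(\beta)$. This operator is $R$-linear, because $D$ and its conjugate obey the same Leibniz rule. We have just seen that each $[c,\rho(\xi)]$ is a scalar. By the Jacobi identity, $c$ commutes with each $[\rho(\xi),\rho(\eta)]\equiv\rho([\xi,\eta])$. Brackets span $\sll_m(R((z)))$, so $c$ commutes with every $\rho(\xi)$. Then $cv_0$ is a highest weight vector, hence lies in $Rv_0$, and so $c\in R$.

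Finally, $\phi\circ\rho(\beta)=0$ for every conformal block $\phi$, by \eqref{ward} and \eqref{beta}. Therefore
\[
\nabla_\tau(\phi\circ\hat\gamma)
=\bigl(\tau\circ\phi-\phi\circ(D-\rho(\beta)+c)\bigr)\circ\hat\gamma
=(\nabla_\tau\phi-c\phi)\circ\hat\gamma .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{descent}}
An element $\alpha\in J[m]$ acts on $SU_X(m)\times\bar J$ by $(E,L)\mapsto(E\otimes\alpha,L\otimes\alpha^{-1})$. It also acts on $\ml^\ell\boxtimes\mm^{m\ell}$, which is pulled back from the quotient. The two factors are projective varieties, so this action is the product of a lift to $\ml^\ell$ and a lift to $\mm^{m\ell}$. These act in a projectively flat way, by Lemma~\ref{gauge} and by Section~\ref{abelian} with $d=m\ell$. Now use \eqref{invariants} and Lemma~\ref{formal}(1). \qed

\section{Hecke modifications}
In this section $X$ is fixed. We work on the stack of all bundles of rank $n$ and Euler characteristic zero (Section~\ref{conventions}).

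\begin{lemma}\label{split}
A section $s$ of $\mm$ that vanishes at every direct sum of line bundles is zero.
\end{lemma}

\begin{proof}
Given a bundle $E$, choose a line bundle $M$ with $E^*\otimes M$ globally generated. The determinant of a general map $f:E\to M^{\oplus n}$ has only simple zeros $x_1,\dots,x_N$. This is Bertini's theorem: by global generation, the divisor $\det f(x)=0$ in $\Hom(E,M^{\oplus n})\times X$ is locally a smooth pull-back of the reduced hypersurface of singular matrices.

It follows that $E$ is a member of the family
\[
E_\lambda=\ker\Bigl(M\otimes\CC^n\xrightarrow{\ (\lambda_1,\dots,\lambda_N)\ }\bigoplus_{i=1}^N M|_{x_i}\Bigr),\qquad\lambda\in(\PP^{n-1})^N,
\]
where the $\lambda_i$ are non-zero linear forms on $\CC^n$, up to scale. In the universal exact sequence the middle term is constant, and the quotient at $x_i$ is the line bundle $\OO(1)$ of the $i$-th factor. Hence $\mm=(\det R\Gamma)^{-1}$ pulls back to $\OO(1,\dots,1)$, and $s$ pulls back to a multilinear form in $\lambda_1,\dots,\lambda_N$.

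If every $\lambda_i$ is a coordinate form, then $E_\lambda$ is a direct sum of line bundles. So the multilinear form vanishes on all tuples of basis vectors, and is zero. In particular $s$ vanishes at $E$.
\end{proof}

\subsection{Proof of Proposition~\ref{rankone}}
Let $s$ be a section of $\mm$. The direct sum map $\bar J^n\to U_X^*(n)$ pulls $\mm$ back to $\mm^{\boxtimes n}$ and $\Theta_n$ back to $\Theta_1^{\boxtimes n}$. The latter spans $H^0(\bar J^n,\mm^{\boxtimes n})$, because the theta divisor is a principal polarization. After subtracting a multiple of $\Theta_n$, we may assume that $s$ vanishes at $L_1\oplus\dots\oplus L_n$ whenever all $\chi(L_i)$ are zero.

If some $\chi(L_i)$ is non-zero, then scaling $L_i$ by $u\in\CC^*$ acts on the fiber of $\mm$ by $u^{-\chi(L_i)}$. The value of $s$ is invariant under automorphisms, so it vanishes in this case too. By Lemma~\ref{split}, $s=0$. \qed

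\section{Sugawara operators at level one}
Proposition~\ref{restriction} is trivial if $r=1$ or $k=1$, so assume $r,k\geq 2$. Let $n=rk$ and $V=V_{n,1}$. Writing $\CC^n=\CC^r\otimes\CC^k$ embeds $\sll_r\oplus\sll_k$ in $\sll_n$. Comparing trace forms, we see that $\widehat{\sll}_r$ and $\widehat{\sll}_k$ act on $V$ with levels $k$ and $r$. These actions are integrable and commute. By Section~\ref{vacuum}, the submodule they generate from $v_0$ is
\[
V'=V_{r,k}\otimes V_{k,r}\subset V .
\]
Let $L_j$ be the Sugawara operators of $\sll_n$ on $V$, and let $L_j'$ be the sum of those of $\sll_r$ and $\sll_k$.

\begin{lemma}\label{equal}
For every $j$, the operators $L_j$ and $L_j'$ agree on $V'$.
\end{lemma}

\begin{proof}
We have $L_j-L_j'=L_j(Z)$, where
\[
Z=\frac{C_n}{n+1}-\frac{C_r+C_k}{r+k}\ \in\ \sll_n\otimes\sll_n .
\]
By \eqref{sugawara}, $L_j-L_j'$ commutes with $\widehat{\sll}_r$ and $\widehat{\sll}_k$. So it is enough to show that $Z$ belongs to
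\[
I=\{C\in\sll_n\otimes\sll_n:\ L_j(C)v_0=0\text{ for all }j\}.
\]
This is an $\sll_n$-submodule, because $\sll_n$ kills $v_0$.

First, $e\otimes e\in I$. The operators $e(a)$ commute with each other, and they kill $v_0$ for $a\geq 0$. So we need the vanishing of
\[
w_d=\sum_{a+b=d,\ a,b\geq 1}e(-a)e(-b)v_0\qquad(d\geq 2).
\]
By \eqref{relation}, $w_2=0$. From \eqref{sugawara} and $L_{-1}v_0=0$ we get $L_{-1}w_d=(d-1)w_{d+1}$, so all $w_d$ vanish.

It remains to see that $Z$ lies in the submodule generated by $e\otimes e$. View $\sll_n\otimes\sll_n$ inside $\End(\CC^n\otimes\CC^n)$. Let $P_r$ exchange the two factors $\CC^r$ and let $P_k$ exchange the two factors $\CC^k$. Then $P_n=P_rP_k$ exchanges the two factors $\CC^n$, and $C_m=P_m-\frac1m$ for $m=r,k,n$. Since $\frac{1}{r+k}\bigl(\frac1r+\frac1k\bigr)=\frac1n$,
\[
Z=\frac{1+P_n}{n+1}-\frac{P_r+P_k}{r+k}=(1+P_n)\Bigl(\frac1{n+1}-\frac{P_r}{r+k}\Bigr).
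\]
The two factors on the right commute. Thus $Z$ is an endomorphism of $S^2\CC^n$, extended by zero on $\Lambda^2\CC^n$, and the same is true of $e\otimes e$. Both lie in $\sll_n\otimes\sll_n$, so both are killed by the partial trace
\[
1\otimes\tr:\End(S^2\CC^n)\to\End(\CC^n)=\sll_n\oplus\CC .
\]
This map is onto, since it sends $(1+P_n)(x\otimes1+1\otimes x)$ to $(n+2)x+\tr x$. By Pieri's rule $\End(S^2\CC^n)$ has three irreducible summands. Hence the kernel is irreducible, and $e\otimes e$ generates it.
\end{proof}

\subsection{Proof of Proposition~\ref{restriction}}
The tensor product of bundles is covered by the map $\mq_r\times\mq_k\to\mq_n$, $(h,h')\mapsto h\otimes h'$. The group $\SL_r(K)\times\SL_k(K)$ is generated by elementary matrices $\exp(fx)$, and these act by $\exp\rho(fx)$ on both $V'$ and $V$. So the orbit map \eqref{orbit} of $\mq_n$ restricts on $\mq_r\times\mq_k$ to
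\[
(h,h')\mapsto[\hat hv_0\otimes\hat h'v_0]\in\PP(V')\subset\PP(V).
\]
By Section~\ref{blocks}, $\res$ is therefore the map $\phi\mapsto\phi|_{V'\otimes R}$, up to a unit. (It is non-zero on every fiber, since some section of $\ml$ is non-zero at the trivial bundle.)

The connection on $\mv_{n,1}$ is given by \eqref{wzw} with the operators $L_j$. The product connection on $\mv_{r,k}\otimes\mv_{k,r}$ is given by the same formula with the operators $L_j'$. By Lemma~\ref{equal}, restriction to $V'\otimes R$ intertwines the two. \qed

\appendix
\section{Projective connections}
A \emph{projective connection} on a vector bundle is given locally by a connection, up to the addition of a scalar one-form. Projective connections pass to duals and tensor products. Whether one preserves a given subbundle does not depend on the representative.

A map $T:\me\to\mf$ is \emph{projectively flat} if locally there is a one-form $\omega$ with
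\[
\nabla(Tv)-T(\nabla v)=Tv\otimes\omega\qquad\text{for all }v.
\]
A section $s$ is \emph{projectively flat} if locally $\nabla s=s\otimes\omega$. These properties are stable under composition, tensor product and multiplication by units. As $S$ is reduced, two maps that are non-zero and proportional on every fiber differ by a unit. This is why it was enough to identify maps fiber by fiber above.

\begin{lemma}\label{formal}
Let $\me$ and $\mf$ be vector bundles with projective connections.
\begin{enumerate}
\item If a finite group $\Gamma$ acts on $\me$ by projectively flat automorphisms, then the connection preserves $\me^\Gamma$.
\item If $s$ is a projectively flat section of $\me\otimes\mf$, then contraction with $s$ is a projectively flat map $\me^*\to\mf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an invariant section $v$ and $\sigma\in\Gamma$ we have $\nabla v=\sigma(\nabla v)+v\otimes\omega_\sigma$. The average of the right hand side over $\sigma$ lies in $\me^\Gamma\otimes\Omega^1_S$.

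(2) For a section $\psi$ of $\me^*$, the Leibniz rule gives
\[
\nabla\langle\psi,s\rangle-\langle\nabla\psi,s\rangle=\langle\psi,\nabla s\rangle=\langle\psi,s\rangle\otimes\omega.\qedhere
\]
\end{proof}

\end{document}
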